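# A short proof of the nodal density asymptotics for random Hermite eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanin, Zelditch and Zhou showed that the expected nodal density of a random eigenfunction of the isotropic harmonic oscillator has order $h^{-1}$ in the allowed region and $h^{-1/2}$ in the forbidden region. We give a short proof, with the exact constants and uniform remainders, that does not use stationary phase. We also show that in dimension two the stated relative error $O(h)$ fails in both regions, and we find the additional terms that restore it.

## 1. Statement and background

Fix $E>0$ and $d\ge2$. (For $d=1$ the nodal set is finite and deterministic, so there is no density.) Let $h=E/(N+d/2)$, let $H_n$ be the Hermite polynomials, and put
$$\psi_n(r)=(2^nn!)^{-1/2}H_n(r)e^{-r^2/2},\qquad 
\Phi_N(x)=\sum_{|\alpha|=N}a_\alpha\prod_{j=1}^d\psi_{\alpha_j}\big(x_j/\sqrt h\big),$$
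where the $a_\alpha$ are independent standard Gaussians. Up to a constant factor, $\Phi_N$ is the Gaussian random eigenfunction of $\frac12(-h^2\Delta+|x|^2)$ with eigenvalue $E$.

Let $F_N$ be the density of the measure $B\mapsto\mathbb E\,\mathcal H^{d-1}(B\cap\{\Phi_N=0\})$. Its existence is shown in §2. Define
$$F^{\rm al}(x)=\frac{\Gamma(\frac{d+1}2)}{\sqrt{d\pi}\,\Gamma(\frac d2)}\,\frac{\sqrt{2E-|x|^2}}{h},\qquad 
F^{\rm fo}(x)=\frac{\Gamma(\frac d2)}{\sqrt\pi\,\Gamma(\frac{d-1}2)}\,\frac{h^{-1/2}E^{1/2}}{|x|^{1/2}(|x|^2-2E)^{1/4}}.$$
All estimates below hold as $N\to\infty$, uniformly on compact subsets of the region in question. The constants $c,C>0$ depend only on $d$, $E$ and the compact set.

**Theorem 1.** *If $d\ge3$, then*
$$F_N(x)=\begin{cases}F^{\rm al}(x)\,(1+O(h)),&0<|x|^2<2E,\\[2pt] F^{\rm fo}(x)\,(1+O(h)),&|x|^2>2E.\end{cases}$$
*If $d=2$, the same formulas hold with errors $O(h^{1/2})$ and $O(h\log\frac1h)$, respectively.*

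This is the main theorem of Hanin, Zelditch and Zhou [1], except that they state the error $O(h)$ for $d=2$ as well. In that case $O(h)$ is correct only after one more term is included.

**Theorem 2.** *Let $d=2$. For $|x|=\sqrt{2E}\cos\vartheta$ with $0<\vartheta<\frac\pi2$, put $S=\vartheta-\sin\vartheta\cos\vartheta$. Then*
$$\frac{F_N(x)}{F^{\rm al}(x)}=1+h^{1/2}\,\frac{\cos(2ES/h+\pi/4)}{(2\pi E\sin^3\vartheta\cos\vartheta)^{1/2}}+O(h).$$
*For $|x|^2>2E$,*
$$\frac{F_N(x)}{F^{\rm fo}(x)}=1+\frac{E\,h\log(1/h)}{8|x|\,(|x|^2-2E)^{3/2}}+O(h).$$

When $N$ increases by one, the argument of the cosine increases by $2S\in(0,\pi)$, so the cosine does not tend to zero. Hence both planar error terms in Theorem 1 are sharp at every point.

### Previous work

To my knowledge, the only existing proof is the one in [1]. It starts from the formulas of Kac–Rice and Mehler. In the allowed region it cuts off the singular propagator, takes a partial Fourier transform, and controls large momenta by repeated integration by parts. It then applies stationary phase in $d+1$ variables along a critical manifold. In the forbidden region it carries complex stationary phase to second order, because the leading terms cancel.

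The result is restated in [2] and in the survey [3]. The sequel [2] treats shrinking neighbourhoods of the caustic by one-dimensional contour integrals and stationary phase. A steepest descent analysis of a closely related contour integral is given in [4].

### What is new

We keep the same two starting formulas and replace the asymptotic analysis.

* **Allowed region (§3).** The eigenvalue equation supplies the main term through an exact identity, so only order-of-magnitude bounds are needed. These follow from the inequality $1+\xi\le e^\xi$ on one explicit contour and from Hankel's formula for $1/\Gamma$.
* **Forbidden region (§4).** The variances are series with nonnegative, geometrically decaying terms. The Hermite recurrence controls these terms, and there is no cancellation to track.

Theorem 1 is proved in §§2–4. Theorem 2, which appears to be new, is proved in §5 and is not needed for Theorem 1. No result of [1]–[4] is used.

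Two ingredients have precedents. Identity (4) below is a one-eigenspace analogue of the density identities for trapped fermions in Brack and Murthy [5]. Obtaining ratios of orthogonal polynomials from their recurrence is a classical device going back to Poincaré; see for example [6].

## 2. Two numbers determine the density

Put
$$X=x/\sqrt h,\qquad r=|X|,\qquad s=r^2,\qquad \lambda=2N+d=\frac{2E}h,\qquad \sigma=\frac s\lambda=\frac{|x|^2}{2E}.$$
Let $\Pi(X,Y)$ be the covariance of $\Phi_N$ in the variable $X$. Mehler's formula [7, 18.18.28], applied in each coordinate, says that $\Pi=[z^N]G$, the coefficient of $z^N$ in
$$G=(1-z^2)^{-d/2}\exp\Big(-\frac u4|X+Y|^2-\frac1{4u}|X-Y|^2\Big),\qquad u=\frac{1-z}{1+z},\quad |z|<1.\tag{1}$$
In particular the law of $\Phi_N$ is rotation invariant, and we may take $X=(r,0,\dots,0)$. For $r>0$ we have $\Pi(X,X)>0$, because the eigenspace contains $\operatorname{Re}(X_1+iX_2)^Ne^{-|X|^2/2}$, which does not vanish at this point.

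We use the following Kac–Rice formula [8, Theorem 2.2]. If $f$ is a real Gaussian field with $C^1$ paths and positive variance on an open subset of $\mathbb R^d$, then its expected nodal measure has density
$$p_{f(x)}(0)\;\mathbb E\big(|\nabla f(x)|\ \big|\ f(x)=0\big),$$
where $p_{f(x)}$ is the density of $f(x)$. This applies to $\Phi_N$ on $\mathbb R^d\setminus\{0\}$, and the origin has $\mathcal H^{d-1}$-measure zero. So $F_N$ exists. By Gaussian regression, $\nabla_X\Phi_N$ conditioned on $\Phi_N(x)=0$ is centred with covariance $\Pi(X,X)\,\Omega$, where
$$\Omega_{jk}=\partial_{X_j}\partial_{Y_k}\log\Pi\,\big|_{Y=X}.$$

For $g$ holomorphic in $|z|<1$, write
$$K[g]=[z^N]\big(g\,(1-z^2)^{-d/2}e^{-su}\big),\qquad \langle g\rangle=K[g]/K[1].$$
Thus $K[1]=\Pi(X,X)$. Let $v=\frac12(u^{-1}-u)=2z/(1-z^2)$. Differentiating (1) and setting $Y=X$ gives
$$\partial_{X_j}G=\partial_{Y_j}G=-uX_jG,\qquad 
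\partial_{X_j}\partial_{Y_k}G=(v\delta_{jk}+u^2X_jX_k)G,\qquad 
\Delta_XG=\big(su^2-d\,(u+v)\big)G.$$
The first two formulas show that $\Omega=\operatorname{diag}(\rho,\tau,\dots,\tau)$, where
$$\tau=\langle v\rangle,\qquad \rho=\tau+s\big(\langle u^2\rangle-\langle u\rangle^2\big).\tag{2}$$
Hence, for a standard Gaussian vector $Z=(Z_1,Z')\in\mathbb R\times\mathbb R^{d-1}$,
$$F_N(x)=(2\pi h)^{-1/2}\;\mathbb E\sqrt{\rho Z_1^2+\tau|Z'|^2}.\tag{3}$$
The third formula and the eigenvalue equation $\Delta_X\Pi=(s-\lambda)\Pi$ give
$$\tau=\frac{\lambda-s}{d}+\frac sd\langle u^2\rangle-\langle u\rangle.\tag{4}$$

We will also use that a standard Gaussian vector in $\mathbb R^n$ has mean length $\sqrt2\,\Gamma(\frac{n+1}2)/\Gamma(\frac n2)$.

## 3. The allowed region

Here $\sigma$ lies in a compact subset of $(0,1)$. By (2) and (4), it is enough to show that $\langle u\rangle$ and $\langle u^2\rangle$ are small.

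**Lemma 3.** *Both $\langle u\rangle$ and $\langle u^2\rangle$ are $O(\eta)$, where $\eta=\lambda^{-1}+\lambda^{-(d-1)/2}$.*

*Proof.* Let $m\in\{0,1,2\}$. In Cauchy's formula for the coefficient $K[u^m]$, substitute $z=(1-u)/(1+u)$. Since $1-z^2=4u/(1+u)^2$ and $dz=-2(1+u)^{-2}du$, we get
$$2^{d-1}K[u^m]=-\frac1{2\pi i}\oint u^{m-d/2}J(u)\,du,\qquad J(u)=\frac{(1+u)^{N+d-1}}{(1-u)^{N+1}}\,e^{-su}.$$
The integral is over a small counterclockwise circle about $u=1$, and the power of $u$ is cut along $(-\infty,0]$.

Enlarge this circle to $\mathcal C=\{|1-u|=R\}$, where $R=\sigma^{-1/2}>1$. This leaves a loop $\mathcal L$ around the cut. The loop runs from $1-R$ along the lower edge, counterclockwise around $|u|=1/\lambda$, and back along the upper edge. Thus
$$2^{d-1}K[u^m]=\frac1{2\pi i}\Big(\int_{\mathcal L}-\int_{\mathcal C}\Big)u^{m-d/2}J(u)\,du.\tag{5}$$
Because $|1+u|^2=|1-u|^2+4\operatorname{Re}u$, we have
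$$|J(u)|=|1-u^2|^{d/2-1}P(u)^{\lambda/4},\qquad P(u)=\Big(1+\frac{4\operatorname{Re}u}{|1-u|^2}\Big)e^{-\xi},\qquad \xi=4\sigma\operatorname{Re}u.$$

*The circle.* On $\mathcal C$ the quantity $\xi$ is bounded and $P=(1+\xi)e^{-\xi}\le e^{-c\xi^2}$. Therefore
$$|J(u)|\le Ce^{-c\lambda(\operatorname{Re}u)^2}\qquad(u\in\mathcal C).\tag{6}$$
The circle stays away from $0$ and crosses the imaginary axis transversally. So the integral over $\mathcal C$ is $O(\lambda^{-1/2})$.

*The loop.* For $1-R\le u<0$ we have $|1-u|\le R$, so $P\le(1+\xi)e^{-\xi}<1$. Also $P(0)=1$ and $P'(0)=4(1-\sigma)>0$ along the real axis. By compactness, $P(u)\le e^{-c|u|}$ on $[1-R,0]$.

Now put $u=w/\lambda$. Then $J(w/\lambda)\to e^{(1-\sigma)w}$ uniformly for bounded $w$, and $|J(w/\lambda)|\le Ce^{-c|w|}$ on the rescaled loop. Both statements are uniform in $\sigma$. Hankel's formula [7, 5.9.2] states that
$$\frac1{2\pi i}\int_{-\infty}^{(0+)}w^{-\nu}e^{pw}\,dw=\frac{p^{\nu-1}}{\Gamma(\nu)}\qquad(p>0,\ \nu\in\mathbb R),$$
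where $1/\Gamma$ vanishes at the poles of $\Gamma$. By dominated convergence, (5) becomes
$$2^{d-1}K[u^m]=\lambda^{d/2-m-1}\Big(\frac{(1-\sigma)^{d/2-m-1}}{\Gamma(d/2-m)}+o(1)\Big)+O(\lambda^{-1/2}).$$
So $K[1]\ge c\lambda^{d/2-1}$, while $K[u]$ and $K[u^2]$ are $O(\lambda^{d/2-2}+\lambda^{-1/2})$. Dividing proves the lemma. ∎

**Proof of Theorem 1 in the allowed region.** By (2), (4) and Lemma 3, both $\rho$ and $\tau$ equal
$$\frac{\lambda-s}d\,(1+O(\eta))=\frac{2E-|x|^2}{d\,h}\,(1+O(\eta)).$$
Then (3) and the value of $\mathbb E|Z|$ give $F_N=F^{\rm al}\,(1+O(\eta))$. Finally, $\eta=O(h)$ if $d\ge3$, and $\eta=O(h^{1/2})$ if $d=2$. ∎

## 4. The forbidden region

Here $\sigma$ lies in a compact subset of $(1,\infty)$. Define
$$\theta=1-\sqrt{1-1/\sigma},\qquad \zeta=\frac\theta{2-\theta},\qquad 
\tau_0=\frac{2\zeta}{1-\zeta^2}=\frac{E}{|x|\sqrt{|x|^2-2E}}.$$
Then $\theta(2-\theta)=\lambda/s$, and $\theta,\zeta$ lie in a compact subset of $(0,1)$.

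**Lemma 4.** *We have $\tau=\tau_0+O(1/\lambda)$ and $\rho=O(1/\lambda)$.*

*Proof.* *Step 1: the recurrence.* Let $t_n=H_n'(r)/(rH_n(r))$, so that $t_0=0$. The identities $H_n=2rH_{n-1}-H_{n-1}'$ and $H_n'=2nH_{n-1}$ give
$$\frac{H_n}{H_{n-1}}=r(2-t_{n-1}),\qquad t_n=\frac{2n}{s(2-t_{n-1})},\qquad q_n:=\frac{\psi_{n-1}^2}{\psi_n^2}=\frac{t_n}{2-t_{n-1}}.$$
In terms of $e_n=\theta-t_n$, the middle identity reads
$$(2-t_{n-1})\,e_n=\frac{\lambda-2n}s+\theta e_{n-1}.\tag{7}$$
By induction, $H_n(r)>0$ and $0\le t_n\le\theta$ for all $n\le N$, so all these quantities are well defined. Since $2-t_{n-1}\ge2-\theta>1$, equation (7) gives $e_n\le(\lambda-2n)/s+\zeta e_{n-1}$. Also $e_0=\theta\le\lambda/s$. Iterating,
$$0\le e_{N-k}\le\frac1s\sum_{i\ge0}\zeta^i(d+2k+2i)\le\frac{C(k+1)}\lambda\qquad(0\le k\le N).\tag{8}$$

*Step 2: geometric decay.* Let $w_k=\psi_{N-k}^2/\psi_N^2=q_Nq_{N-1}\cdots q_{N-k+1}$ for $k\le N$, and let $w_k=0$ for $k>N$. Both partial derivatives of $t/(2-t')$ lie in $[0,1]$ when $t,t'\in[0,1]$. Hence $0\le\zeta-q_n\le e_n+e_{n-1}$. Replacing the factors of $w_k$ by $\zeta$ one at a time and using (8), we get
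$$0\le\zeta^k-w_k\le Ck^2\zeta^k/\lambda.$$
This also holds trivially for $k>N$. So every fixed power series $f=\sum f_kz^k$ that converges in the unit disc satisfies
$$\sum_kf_kw_k=f(\zeta)+O(1/\lambda).\tag{9}$$

*Step 3: the two variances.* For $X=(r,0,\dots,0)$ and $Y=(r',0,\dots,0)$, the one-dimensional Mehler formula turns (1) into
$$G=b(z)\sum_{n\ge0}z^n\psi_n(r)\psi_n(r'),\qquad b(z)=(1-z^2)^{-(d-1)/2}=\sum_kb_kz^k,$$
where $b_k\ge0$ and $b_0=1$. Take $r'=r$ and apply (9) to $f=vb$ and to $f=b$. This gives
$$\tau=\frac{K[v]}{K[1]}=\frac{\sum_k(vb)_k\,w_k}{\sum_kb_kw_k}=v(\zeta)+O(1/\lambda)=\tau_0+O(1/\lambda).$$

Next, $\Pi(X,Y)=\sum_{k\le N}b_k\psi_{N-k}(r)\psi_{N-k}(r')$. Therefore $\rho=\partial_r\partial_{r'}\log\Pi\,|_{r'=r}$ is the variance of $\psi_{N-k}'/\psi_{N-k}$ when $k$ is drawn from the probability distribution
$$p_k=\frac{b_kw_k}{\sum_jb_jw_j}\le b_k\zeta^k.$$
Since $\psi_n'/\psi_n=r(\theta-1-e_n)$, the bound (8) yields
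$$\rho=s\operatorname{Var}_p(e_{N-k})\le\frac{Cs}{\lambda^2}\sum_k(k+1)^2b_k\zeta^k=O(1/\lambda).\tag{10}$$
This proves the lemma. ∎

The index $k$ counts the quanta in the directions orthogonal to $x$. The bound $p_k\le b_k\zeta^k$ says that typically only $O(1)$ of the $N$ quanta are transverse. This is why the nodal set is so much sparser here.

**Proof of Theorem 1 in the forbidden region.** Put $\varepsilon=\rho/\tau=O(h)$. By (3), Lemma 4 and the value of $\mathbb E|Z'|$,
$$\frac{F_N}{F^{\rm fo}}=(1+O(h))\,\frac{\mathbb E\sqrt{|Z'|^2+\varepsilon Z_1^2}}{\mathbb E|Z'|}.\tag{11}$$
Moreover,
$$0\le\sqrt{|Z'|^2+\varepsilon Z_1^2}-|Z'|\le\min\big(\sqrt\varepsilon\,|Z_1|,\ \varepsilon Z_1^2/|Z'|\big).$$
If $d\ge3$, then $\mathbb E|Z'|^{-1}<\infty$, so this difference has mean $O(h)$. If $d=2$, use the first bound where $|Z'|\le\sqrt h$ and the second elsewhere. The mean is then $O(h\log\frac1h)$. This completes the proof of Theorem 1. ∎

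## 5. The second terms in the plane

We now take $d=2$ and prove Theorem 2.

### The allowed region

The integrand in (5) is now single-valued, so the loop contributes its residue at $0$. The residue is $1$ for $m=0$ and $0$ for $m=2$. Hence $2K[1]=1+O(\lambda^{-1/2})$ and
$$\langle u^2\rangle=I+O(1/\lambda),\qquad I=-\frac1{2\pi i}\int_{\mathcal C}uJ(u)\,du.$$
By (2), (4) and Lemma 3,
$$\rho+\tau=\lambda-s+2sI+O(1),\qquad \kappa:=\frac{\rho-\tau}{\rho+\tau}=O(\lambda^{-1/2}).$$
In polar coordinates, $\rho Z_1^2+\tau Z_2^2=\frac12(\rho+\tau)|Z|^2(1+\kappa\cos2\varphi)$. The average of $\sqrt{1+\kappa\cos2\varphi}$ over $\varphi$ is $1+O(\kappa^2)$. So (3) gives
$$\frac{F_N}{F^{\rm al}}=\sqrt{\frac{\rho+\tau}{\lambda-s}}+O(1/\lambda)=1+\frac\sigma{1-\sigma}\,I+O(1/\lambda).\tag{12}$$

It remains to evaluate $I$, which we do by Laplace's method. Since $\sigma=\cos^2\vartheta$, the circle meets the imaginary axis at $\pm i\tan\vartheta$. By (6), the contribution from outside two small fixed arcs about these points is exponentially small. The two arcs give complex conjugate contributions to $I$.

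On the upper arc write $u=i\tan\vartheta+w$. Taylor's formula gives
$$J(u)=e^{\lambda(\operatorname{artanh}u-\sigma u)}=e^{i\lambda S+i\lambda\beta w^2+O(\lambda|w|^3)},\qquad\beta=\sigma^2\tan\vartheta.$$
The arc passes through $w=0$ in the direction $-ie^{-i\vartheta}$, which lies in the open third quadrant. So $\operatorname{Re}(iw^2)\le-c|w|^2$ on it, if it is short enough. Replacing $uJ(u)$ by $i\tan\vartheta\,e^{i\lambda S+i\lambda\beta w^2}$ therefore costs at most
$$C\int\big(|w|+\lambda|w|^3\big)e^{-c\lambda|w|^2}|dw|=O(1/\lambda).$$
Along the arc, $\int e^{i\lambda\beta w^2}dw=-e^{i\pi/4}\sqrt{\pi/(\lambda\beta)}$ up to an exponentially small error. Adding the conjugate contribution, we obtain
$$I=\frac1\sigma\sqrt{\frac{\tan\vartheta}{\pi\lambda}}\,\cos\Big(\lambda S+\frac\pi4\Big)+O(1/\lambda).$$
Substituting this in (12), with $\lambda=2E/h$, proves the first formula of Theorem 2.

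### The forbidden region

We need the leading term of (10). Rewrite (7) as
$$(2-\theta)e_n=\frac{\lambda-2n}s+\theta e_{n-1}-e_ne_{n-1}.$$
Without its last term, this recurrence has an affine solution
$$\ell_n=\ell_0-\frac n{s(1-\theta)},\qquad \ell_0=O(1).$$
Subtracting gives $|e_n-\ell_n|\le\zeta|e_{n-1}-\ell_{n-1}|+e_ne_{n-1}$. Iterating and using (8),
$$|e_{N-k}-\ell_{N-k}|\le C\zeta^{N-k}+\frac C{\lambda^2}\sum_{i\ge0}\zeta^i(k+i+2)^2\le\frac{C(k+1)^2}{\lambda^2}.$$
The last step uses $\zeta^{N-k}\le C(N-k+1)^{-2}\le C(k+1)^2/(N+1)^2$.

Each moment of $p$ is bounded, and $s(1-\theta)^2=s-\lambda$. So the equality in (10) gives
$$\rho=\frac{\operatorname{Var}_p(k)}{s-\lambda}+O(\lambda^{-2}).$$
Apply (9) to $b=(1-z^2)^{-1/2}$, to $z\partial_zb$ and to $(z\partial_z)^2b$. This yields
$$\operatorname{Var}_p(k)=(z\partial_z)^2\log b\,\big|_{z=\zeta}+O(1/\lambda)=\tfrac12\tau_0^2+O(1/\lambda).$$
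Therefore
$$\varepsilon=\frac\rho\tau=\frac{\tau_0}{2(s-\lambda)}+O(h^2)=\frac{Eh}{2|x|(|x|^2-2E)^{3/2}}+O(h^2).$$

In polar coordinates, the quotient of expectations in (11) is a complete elliptic integral of the second kind. Its classical expansion [7, 19.12.2] is
$$\int_0^{\pi/2}\sqrt{\sin^2\varphi+\varepsilon\cos^2\varphi}\;d\varphi=1+\frac\varepsilon4\log\frac1\varepsilon+O(\varepsilon).$$
Substituting the value of $\varepsilon$ proves the second formula of Theorem 2. ∎
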